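\documentclass[prl,twocolumn,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb}
\def\beq{\begin{equation}}
\def\eeq{\end{equation}}
\def\bea{\begin{eqnarray}}
\def\eea{\end{eqnarray}}
\def\nn{\nonumber}
\def\bctaunu{b \to c\,\tau^- {\bar\nu}}
\def\C{{\cal C}}
\def\M{{\cal M}}
\def\eps{\epsilon}
\def\hc{\mathrm{h.c.}}

\begin{document}

\title{\boldmath How Far Beyond SMEFT Can $\bctaunu$ Go?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The operator $O_V^{LR}=(\bar\tau\gamma^\mu P_L\nu)(\bar c\gamma_\mu P_R b)$
has been proposed as a probe of nonlinearly realized electroweak symmetry,
because power counting gives it an $O(1)$ coefficient in HEFT and a suppressed
one in SMEFT. We replace these estimates by an inequality. It holds at tree
level in any renormalizable theory with an absolutely stable vacuum, whether
or not the new particles decouple. Without fermion mixing, the ratio of this
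coefficient to the geometric mean of two SMEFT-allowed ones is at most
$s\eps+2\eps^2$ for each type of mediator. Here $\eps=gv/M$, where $M$ is the
mediator mass and $g$ is built from dimensionless couplings alone, and $s$
measures the coupling of doubly-charged scalars to $WW$. Both numerical
coefficients are optimal, and fermion mixing adds terms of the same orders.
Exceeding the SMEFT scaling therefore requires a doubly-charged boson.
Nonlinear realization by itself gives no enhancement at weak coupling.
\end{abstract}

\maketitle

{\bf Introduction ---} Heavy new physics can be described either by SMEFT, in
which $SU(2)_L\times U(1)_Y$ acts linearly on a Higgs doublet, or by HEFT, in
which it does not. Flavour physics may be able to tell the two apart. Some
four-fermion operators carry net hypercharge, and these appear at dimension 6
in HEFT but only at dimension 8 in SMEFT \cite{Cata,HKL}. The
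lepton-nonuniversal part of
\beq
{\cal L}_{\rm eff}\ni \C\,(\bar\tau\gamma^\mu P_L\nu)(\bar c\gamma_\mu P_R b)\,,
\qquad \C\equiv C_V^{LR}/\Lambda^2\,,
\label{op}
\eeq
is an example. Burgess, Hamoudou, Kumar and London \cite{BHKL} found
$C_V^{LR}=0.6\pm1.2$ for $\Lambda=5$~TeV. They concluded that a coefficient of
HEFT size is allowed, and proposed to look for it in angular distributions.
Later work added baryonic observables \cite{KCD}, many further SMEFT relations
\cite{KDG} and updated fits \cite{IKW}.

The interpretation of these tests rests on power counting. In SMEFT
$C_V^{LR}\sim v^2/\Lambda_h^2$, where $\Lambda_h$ is the scale accompanying
the Higgs field, and Ref.~\cite{BHKL} stresses that no EFT principle ties
$\Lambda_h$ to the masses of the new particles. It leaves open which
ultraviolet theories can make $C_V^{LR}$ large. Individual constructions are
known, based on a scalar coupled to a strongly-interacting Higgs sector
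\cite{Cata} or on leptoquark mixing \cite{Hirsch,Asadi}. It is also understood
that particles requiring HEFT cannot lie far above $4\pi v$
\cite{Cohen,Banta}. To our knowledge, however, no general bound on $\C$ has
been derived.

In this paper we derive one for all renormalizable tree-level completions. We
never expand about the point where the electroweak symmetry is restored, so
the result applies equally when SMEFT does not exist. We also make no
assumption about the size of the cubic scalar couplings.

The tools have a long history. Sum rules from broken gauge invariance are
developed in Refs.~\cite{GHW,Brod}, and the use of colour-breaking minima to
limit cubic couplings goes back to Ref.~\cite{FJR}. What is new is the bound
they give on $\C$, its optimal constants, and its link to doubly-charged
scalars.

{\bf Renormalizable theories at low energies ---} Consider any renormalizable
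gauge theory containing the Standard Model (SM) group and fermions. Collect
the scalars into a real, canonically normalized vector $\phi$. We assume that
the vacuum $\phi_0$ preserves colour and electric charge and is a global
minimum of the potential $V$. We work at tree level and neglect the masses of
$\tau$, $\nu$, $c$ and $b$.

Two properties of the vacuum will matter. Rotating it with the weak-isospin
generator $T_1$ gives
\beq
e^{i\alpha T_1}\phi_0=\phi_0+\alpha\,\xi+\tfrac12\alpha^2\zeta+\dots\,,
\label{orbit}
\eeq
where $\xi=iT_1\phi_0$ is a charged Goldstone direction. The vector
$\zeta=-T_1^2\phi_0$ is the sum of a neutral part $\zeta_0$ and a
doubly-charged part $w=-\frac14(T_+^2+T_-^2)\phi_0$. We define
\beq
v=2|\xi|\,,\qquad s=4|w|/v\,.
\eeq
In the absence of $W$--$W'$ mixing, $v=246$~GeV. The kinetic term of $\phi$
shows that $w$ fixes the couplings of doubly-charged scalars to same-sign $W$
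pairs. Thus $s=0$ if only doublets and singlets have vevs. In the
Georgi--Machacek model \cite{GM}, $s$ is the usual $\sin\theta_H$.

Next, split the Weyl fermions into SM multiplets (l) and all other multiplets
(h). Their mass matrix is $\M(\phi_0+\delta)=\M_0+Y[\delta]$, and we let
$M_F>0$ be the smallest singular value of the block $\M_{\rm hh}(\phi_0)$. To
each vector $\psi$ in the space of SM fermions we associate the wave function
\beq
f(\phi;\psi)=\psi-\M_{\rm hh}^{-1}(\phi)\,\M_{\rm hl}(\phi)\,\psi\,.
\label{wf}
\eeq
Every null vector of $\M$ has this form. The four external fermions are
therefore unit vectors $f(\phi_0;\psi_i)$ with $|\psi_i|\le1$. The largest
light-heavy mixing angle $\theta$ of the lepton doublets is defined by
$\cos\theta=\min|\psi|/|f(\phi_0;\psi)|$, the minimum being over these
doublets.

\begin{table*}
\begin{tabular}{|c|l|c|c|c|c|}
\hline
$X$ & Mediator & Pairs in $j$, $j'$ & $c_X$ & Operator for $D_X$ & Operator for $D_X'$\\
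\hline
$S$ & colour-triplet scalar & $(\tau b)$, $(\nu c)$ & $-\frac12$ &
$(\bar\nu_L\gamma^\mu\nu_L)(\bar b_R\gamma_\mu b_R)$ &
$(\bar\tau_L\gamma^\mu\tau_L)(\bar c_R\gamma_\mu c_R)$\\
$V$ & colour-triplet vector & $(\tau c)$, $(\nu b)$ & $+1$ &
$(\bar\nu_L\gamma^\mu\nu_L)(\bar c_R\gamma_\mu c_R)$ &
$(\bar\tau_L\gamma^\mu\tau_L)(\bar b_R\gamma_\mu b_R)$\\
$W$ & colourless vector & $(\tau\nu)$, $(cb)$ & $-1$ &
$(\bar\tau_L\gamma^\mu\nu_L)(\bar\nu_L\gamma_\mu\tau_L)$ &
$(\bar c_R\gamma^\mu b_R)(\bar b_R\gamma_\mu c_R)$\\
\hline
\end{tabular}
\caption{The three tree-level channels for $O_V^{LR}$. Without fermion mixing,
and for $\nu=\nu_\tau$, $D_X$ and $D'_X$ are the magnitudes of the
contributions of channel $X$ to the operators in the last two columns. SMEFT
allows all of these operators at dimension 6.}
\label{channels}
\end{table*}

The four fermions can be paired in three ways. In each case their chiralities
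fix the spin of the exchanged boson, as shown in Table~\ref{channels}. After a
Fierz rearrangement,
\beq
\C=\sum_X\C_X\,,\qquad \C_X=c_X\,\langle j,P(\phi_0)^{-1}j'\rangle\,.
\label{tree}
\eeq
Here $P$ is the mass-squared matrix of all new bosons with the given spin and
colour, of any electric charge. The vectors $j$ and $j'$ list their couplings
to the two fermion pairs, and are linear or antilinear in each wave function.

For vectors, $P=B^\dagger B$, where $B(\phi)$ maps a non-SM gauge generator
${\cal T}$ of the given colour (coupling included) to ${\cal T}\phi$. For
scalars we use Feynman gauge, so that $P=V''+BB^\dagger$ on the colour
triplets. In the colourless channel, block inversion of the full mass matrix
gives Eq.~(\ref{tree}) plus a rank-one term. The latter is ordinary $W$
exchange with a right-handed $Wcb$ vertex. It is lepton universal to the
extent that the $W$ couplings are, and as in Ref.~\cite{BHKL} we do not count
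it in $\C$.

We let $M>0$ be such that $P(\phi_0)\ge M^2$ in the channels considered. For
leptoquarks, and for a $W'$ that does not mix with the SM vectors, $M$ is the
lightest physical mass.

It remains to name the dimensionless couplings. Let $\delta$ be any real
colourless scalar displacement, and $S$ any canonically normalized complex
triplet field pointing in one colour direction. We take non-negative constants
such that the quartic terms of $V$ of type $\delta^4$, $\delta^2S^2$ and $S^4$
are at most
\beq
\lambda_H|\delta|^4\,,\qquad\lambda_P|\delta|^2|S|^2\,,\qquad\lambda_S|S|^4\,.
\eeq
Likewise $\|B(\delta)\|\le g_V|\delta|$, the heavy rows of $Y[\delta]$ have
norm at most $y_F|\delta|$, and $|j|\le y|f||f'|$ for any pair of wave
functions $f,f'$. Because these are operator norms, no factors of the number
of fields will appear. Finally,
\bea
&g^2=\lambda_P+g_V^2+3\sqrt{\lambda_H\lambda_S}\,,&\nn\\
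&\eps=gv/M\,,\qquad \eps_F=y_Fv/M_F\,.&
\label{gdef}
\eea
With no new fermions, $\eps_F=\theta=0$. For orientation, a portal
$\lambda|H|^2|S|^2$ has $\lambda_P=\lambda/2$.

Let $\tilde\jmath$ and $\tilde\jmath'$ be obtained from $j$ and $j'$ by
replacing the two lepton vectors $\psi_\tau,\psi_\nu$ by their isospin
partners $\tilde\psi=2T_1\psi$. Define
$D_X=|c_X|\langle\tilde\jmath,P(\phi_0)^{-1}\tilde\jmath\rangle$, and
similarly $D'_X$. Our main result is that, in each channel,
\bea
|\C_X|&\le&(s\eps+2\eps^2)\sqrt{D_XD_X'}\nn\\
&&+\,\frac{|c_X|\,y^2}{M^2\cos^2\theta}\;\eps_F\,(2s+8\eps+10\eps_F)\,.
\label{main}
\eea
No terms of higher order in $\eps$, $\eps_F$ or $s$ have been dropped. Since
$\sqrt{D_XD'_X}\le|c_X|y^2/(M^2\cos^2\theta)$, summing over channels gives,
for $\eps_F\le\eps$,
\beq
|\C|\le\frac{5y^2}{2M^2\cos^2\theta}\,\big(3s\eps+20\eps^2\big)\,.
\label{total}
\eeq
The next two sections prove Eq.~(\ref{main}).

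{\bf A same-sign $W$ sum rule ---} Eqs.~(\ref{wf}) and (\ref{tree}) can be
evaluated in any colourless background $\phi$ near $\phi_0$. Holding the quark
vectors fixed, this defines a smooth function $F(\phi;\psi,\psi')$ in each
channel. It is antilinear in the lepton doublet $\psi$ and linear in the
lepton doublet $\psi'$, and $F(\phi_0;\psi_\tau,\psi_\nu)=\C_X$.

The splittings into SM and non-SM fields are $SU(2)_L$ invariant, and the
vectors $\psi_c$ and $\psi_b$ are singlets. Hence, for $U=e^{i\alpha T_1}$,
\beq
F(U\phi;\psi,\psi')=F(\phi;U^{-1}\psi,U^{-1}\psi')\,.
\eeq
Now consider $\tilde F(\phi)\equiv F(\phi;\tilde\psi_\tau,\tilde\psi_\nu)$.
This is the coefficient of
$(\bar\nu\gamma^\mu P_L\tau)(\bar c\gamma_\mu P_Rb)$, which violates electric
charge by two units, so it vanishes in every neutral background. We have
$U^{-1}\tilde\psi=\cos\frac\alpha2\,\tilde\psi-i\sin\frac\alpha2\,\psi$. Only
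one of the four resulting terms conserves charge, and so
\beq
\tilde F(U\phi_0)=\sin^2(\alpha/2)\;\C_X\,.
\eeq
Insert Eq.~(\ref{orbit}) and compare the terms of order $\alpha^2$. The
derivative of $\tilde F$ along $\zeta_0$ vanishes, leaving
\beq
\C_X=2\,\partial^2\tilde F[\xi,\xi]+2\,\partial\tilde F[w]\,.
\label{sumrule}
\eeq
The first term describes the emission of two same-sign Goldstone bosons, and
the second that of one doubly-charged scalar. The neutral Higgs sector has
dropped out. This is why it is irrelevant whether the 125 GeV scalar belongs
to a doublet. Equivalently, $\C_X$ is four times the coefficient of $\alpha^2$
in $\tilde F$ along the path
\beq
\phi(\alpha)=\phi_0+\alpha\,\xi+\tfrac12\alpha^2w\,.
\label{path}
\eeq

{\bf Constraints from vacuum stability ---} We must now control the
derivatives in Eq.~(\ref{sumrule}), which contain the unknown cubic couplings.

We begin with the colourless potential. Write $V_n$ for the $n$th derivative
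of $V$ at $\phi_0$. Every point of the orbit (\ref{orbit}) is stationary.
Expanding this condition to third order in $\alpha$, and contracting the third
order with $\xi$, gives
\bea
&V_2\,\xi=0\,,\qquad V_2\,\zeta+V_3[\xi,\xi,\cdot\,]=0\,,&\nn\\
&3V_3[\xi,\xi,\zeta]+V_4[\xi,\xi,\xi,\xi]=0\,.&
\eea
It follows that $V_3[\xi,\xi,\xi]=0$ and
$3V_2[\zeta,\zeta]=V_4[\xi,\xi,\xi,\xi]\le24\lambda_H|\xi|^4$. Since $V_2$ is
non-negative and conserves charge,
\beq
V_2[w,w]\le\tfrac12\lambda_Hv^4\,.
\label{V2w}
\eeq
Charge conservation also gives $V_3[w,w,w]=0$. So
$\Delta V(\delta)\equiv V(\phi_0+\delta)-V(\phi_0)$ obeys, for all real $t$,
\bea
\Delta V(t\xi)&\le&\lambda_H\,t^4|\xi|^4\,,\nn\\
\Delta V(tw)&\le&\lambda_H\big(\tfrac12|t|v^2+t^2|w|^2\big)^2\,.
\label{DV}
\eea

Now switch on a triplet field $S$ in one colour direction. Colour rotations
change its phase, so terms odd in $S$ are absent. Because $\phi_0$ is a global
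minimum,
\beq
\Delta V(\delta)+S^\dagger V''(\phi_0+\delta)\,S+\lambda_S|S|^4\ge0\,.
\eeq
Minimizing over $|S|$ shows that
$V''(\phi_0+\delta)\ge-2\sqrt{\lambda_S\Delta V(\delta)}$ on the triplets. The
matrices $B^\dagger B$ and $BB^\dagger$ are non-negative in any background.
With $\sigma\equiv2\sqrt{\lambda_H\lambda_S}$, Eq.~(\ref{DV}) then implies, in
all three channels,
\bea
P(\phi_0+t\xi)+\sigma t^2|\xi|^2&\ge&0\,,\label{posxi}\\
P(\phi_0+tw)+\sigma\big(t^2|w|^2+\tfrac12|t|v^2\big)&\ge&0\,.\label{posw}
\eea

Renormalizability makes $P$ a quadratic polynomial,
$P(\phi_0+\delta)=P_0+P_1[\delta]+P_2[\delta]$, with
\beq
P_2[\delta]+\sigma|\delta|^2\le g_1^2|\delta|^2\,,\qquad
g_1^2\equiv g^2-\tfrac12\sigma\,.
\eeq
Define the Hermitian matrices
\bea
N_\delta&=&P_0^{-1/2}P_1[\delta]\,P_0^{-1/2}\,,\nn\\
L&=&P_0^{-1/2}\big(P_2[\xi]+\sigma|\xi|^2\big)P_0^{-1/2}\,.
\eea
Multiply Eq.~(\ref{posw}) by $P_0^{-1/2}$ on both sides, use
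$P_0^{-1}\le M^{-2}$, and set $t=\pm M/(g_1|w|)$. This gives
\beq
\|N_w\|\le\frac{s\,g_1v}{2M}+\frac{\sigma v^2}{2M^2}\,.
\label{Nw}
\eeq
(If $w=0$ then $N_w=0$.)

The Goldstone direction needs more care if the constant is to be optimal. With
$a\equiv g_1v/2M$ we have $L\le a^2$, and Eq.~(\ref{posxi}) says that
$1+tN_\xi+t^2L\ge0$. We claim that
\beq
\|N_\xi\|\le2a\,,\quad
|\langle u,(N_\xi^2-L)u'\rangle|\le2a^2|u||u'|
\label{lemma}
\eeq
for any orthogonal vectors $u,u'$.

To see this, rescale to $a=1$ and put $A=1+L$. Taking $t=\pm1$ gives
$A\pm N_\xi\ge0$, and so $0\le A\le2$. Write $2N_\xi=(A+N_\xi)-(A-N_\xi)$ and
apply the Cauchy--Schwarz inequality to each term and then to their sum. For
any $z,z'$ this yields
\beq
|\langle z',N_\xi z\rangle|^2\le\langle z',Az'\rangle\langle z,Az\rangle\,.
\eeq
The choice $z'=N_\xi z$ shows that $N_\xi^2\le2A$. Hence $\|N_\xi\|\le2$ and
$-1\le N_\xi^2-L\le2+L\le3$, so that $\|N_\xi^2-L-1\|\le2$. The unit matrix
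has no element between orthogonal vectors, which proves Eq.~(\ref{lemma}).
(This last step is familiar from Wielandt's inequality \cite{HJ}.)

We can now expand $\tilde F$ along the path (\ref{path}). The propagator is
\bea
P_0^{1/2}P^{-1}P_0^{1/2}&=&1-\alpha N_\xi
+\alpha^2\big(N_\xi^2-L-\tfrac12N_w\big)\nn\\
&&+\,\alpha^2\sigma|\xi|^2P_0^{-1}+O(\alpha^3)\,.
\eea
First keep the wave functions at their vacuum values. The vectors
$u=P_0^{-1/2}\tilde\jmath$ and $u'=P_0^{-1/2}\tilde\jmath'$ have electric
charges differing by two. They are therefore orthogonal, and $P_0^{-1}$ does
not connect them. Also $|c_X||u||u'|=\sqrt{D_XD'_X}$. By Eqs.~(\ref{Nw}) and
(\ref{lemma}), the contribution to $|\C_X|/\sqrt{D_XD'_X}$ is at most
\beq
8a^2+2\|N_w\|\le\frac{(2g_1^2+\sigma)v^2}{M^2}+\frac{s\,g_1v}{M}
\le2\eps^2+s\eps\,.
\eeq
This is the first line of Eq.~(\ref{main}).

The remaining terms involve the variation of the wave functions. Write
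$f=f_0+\alpha f_1+\alpha^2f_2+\dots$ for each of them. From Eq.~(\ref{wf}),
\bea
f_1&=&-\M_{\rm hh}^{-1}\big(Y[\xi]f_0\big)_{\rm h}\,,\nn\\
f_2&=&-\M_{\rm hh}^{-1}\big(Y[\xi]f_1+\tfrac12Y[w]f_0\big)_{\rm h}\,,
\eea
so that $|f_1|\le\frac12\eps_F|f_0|$ and
$|f_2|\le(\frac14\eps_F^2+\frac18s\eps_F)|f_0|$. The quark wave functions have
$|f_0|=1$, and the two isospin-flipped lepton wave functions have
$|f_0|\le1/\cos\theta$.

At order $\alpha^2$ there are four terms with one $f_2$, six with two factors
of $f_1$, and four with one $f_1$ and one $N_\xi$. Using $\|N_\xi\|\le\eps$,
their sum is bounded by $|c_X|y^2/(M^2\cos^2\theta)$ times
\beq
4\Big(\frac{\eps_F^2}{4}+\frac{s\eps_F}{8}\Big)+6\,\frac{\eps_F^2}{4}
+4\,\frac{\eps\,\eps_F}{2}\,.
\eeq
Multiplying by four gives the second line of Eq.~(\ref{main}) and completes
the proof.

{\bf SMEFT vs HEFT ---} For $s=0$, Eq.~(\ref{main}) is of second order in the
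electroweak scale, exactly as SMEFT power counting would suggest. Only a
nonzero $s$ can produce a larger effect, and $s$ is itself limited.

Suppose there is no doubly-charged colourless gauge boson. Then $w$ has no
Goldstone component, and $V_2[w,w]\ge M_{++}^2|w|^2$, where $M_{++}$ is the
mass of the lightest doubly-charged scalar. Eq.~(\ref{V2w}) becomes
\beq
s\,M_{++}\le\sqrt{8\lambda_H}\;v\,.
\label{Mpp}
\eeq
This is the counterpart of known unitarity limits \cite{Grinstein,Logan}.
Without fermion mixing, the ratio $r_X\equiv|\C_X|/\sqrt{D_XD'_X}$ therefore
satisfies
\beq
r_X\le\frac{v^2}{\Lambda_h^2}\,,\qquad
\frac1{\Lambda_h^2}\equiv\frac{2g^2}{M^2}+\frac{\sqrt{8\lambda_H}\,g}{M\,M_{++}}\,.
\label{Lh}
\eeq
The scale that Ref.~\cite{BHKL} left free is thus tied to physical masses.

HEFT describes the situation in which all new particles are heavy. If
$M_{++}\ge M$ and $\lambda_H\le g^2$, then $s\le\sqrt8\,\eps$. This gives
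$r_X\le(2+2\sqrt2)\eps^2$ without fermion mixing, while Eq.~(\ref{total})
gives
\beq
|\C|\le\frac{72\,y^2g^2v^2}{M^4\cos^2\theta}\,.
\label{heft}
\eeq
The SMEFT scaling holds even if the new particles owe all their mass to
electroweak breaking. Conversely, a ratio $r_X>2\eps^2$ in a theory without
fermion mixing requires a doubly-charged gauge boson, or else a scalar with
\beq
M_{++}\le\frac{\sqrt{8\lambda_H}\;v\,\eps}{r_X-2\eps^2}\,.
\label{nolose}
\eeq

We now show that neither coefficient in $s\eps+2\eps^2$ can be reduced. Take
the SM gauge group and fermions, and add the scalar leptoquarks
$R=(3,2,\frac76)$ and $\tilde R=(3,2,\frac16)$ with couplings
$y\,\bar c_R(\ell_\tau\!\cdot\! R)+y\,\bar b_R(\ell_\tau\!\cdot\!\tilde R)+\hc$
The dot denotes the antisymmetric $SU(2)_L$ product. In both models below,
$\lambda_S=g_V=0$ and $\lambda_P=g^2$, so the parameter $g$ is that of
Eq.~(\ref{gdef}).

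In the first model the Higgs sector is that of the SM, so $s=0$. We add a
singlet $\Sigma=(3,1,\frac23)$ and the potential
\bea
V_{\rm LQ}&=&(m^2+2g^2|H|^2)\big(|R|^2+|\tilde R|^2+|\Sigma|^2\big)\nn\\
&&+\,2gm\big[\Sigma^\dagger(H^\dagger R+\tilde H^\dagger\tilde R)+\hc\big]\,.
\eea
By the Cauchy--Schwarz inequality this is at least $(m-\sqrt2g|H|)^2$ times
$|R|^2+|\tilde R|^2+|\Sigma|^2$. The SM vacuum therefore remains a global
minimum.

The field $\Sigma$ mixes with $(R^{2/3}+\tilde R^{2/3})/\sqrt2$, giving masses
$m\pm gv$. All other states have mass squared $\bar m^2=m^2+g^2v^2$. Taking
$m>gv$, we have $M=m-gv$ and $D_S=D'_S=y^2/2\bar m^2$. Inverting the mass
matrix gives
\beq
r_S=\frac{2g^2v^2m^2}{(m^2-g^2v^2)^2}
=2\eps^2\Big(\frac{1+\eps}{1+2\eps}\Big)^2\,.
\label{modelA}
\eeq
This saturates the bound as $\eps\to0$, and stays within a factor of four of
it for all $\eps$. The nearest singularity in $H$ lies at $2|H|^2=m^2/g^2$, so
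the tree-level SMEFT expansion of this model always converges.

In the second model we use the Georgi--Machacek Higgs sector. Its potential
can be chosen as a sum of non-negative terms that vanish in the vacuum, for
any $0<s<1$ \cite{GM}. Write its hypercharge-one triplet as a $2\times2$
matrix $\chi$, with $\rho^2\equiv2\,{\rm tr}\chi^\dagger\chi$ and
$\langle\rho\rangle=sv/2$, and take
\bea
V_{\rm LQ}&=&(m^2+g^2\rho^2)\big(|R|^2+|\tilde R|^2\big)\nn\\
&&+\,2\sqrt2\,gm\big(R^\dagger\chi\tilde R+\hc\big)\,.
\eea
This is at least $(m-g\rho)^2(|R|^2+|\tilde R|^2)$, so the vacuum is again a
global minimum. The two charge-$\frac23$ states have masses
$m\pm g\langle\rho\rangle$, and the others have mass squared
$m^2+g^2\langle\rho\rangle^2$. With $M=m-g\langle\rho\rangle$ and $x=s\eps/2$,
\beq
r_S=s\eps\;\frac{(1+x)(1+2x+2x^2)}{(1+2x)^2}\,.
\label{modelB}
\eeq
This saturates the bound as $M\to\infty$ at fixed $s$. In that limit $\C$
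falls as $v/M^3$, more slowly than any dimension-8 SMEFT contribution. It can
do so because the doubly-charged scalar stays near the weak scale, as
Eq.~(\ref{Mpp}) demands.

{\bf Applications to $B$ physics ---} Table~\ref{limits} evaluates the bounds
in the normalization of Ref.~\cite{BHKL}. For mediators at 5 TeV with unit
couplings and $s=0$, no theory in our class gives $|C_V^{LR}|$ above $0.13$,
and scalar leptoquarks alone cannot exceed $0.0025$. Searches for charged
scalars in vector-boson fusion constrain $s$ directly. In the
Georgi--Machacek model they limit it to a few tenths over a wide range of
masses \cite{ATLAS}.

\begin{table}[h]
\begin{tabular}{|c|c|c|}
\hline
$M$ (TeV) & Scalar leptoquarks only & All channels\\
\hline
5   & $0.0025+0.025\,s$ & $0.13+0.37\,s$\\
3   & $0.019+0.12\,s$   & $0.94+1.8\,s$\\
1.5 & $0.30+0.92\,s$    & $15+14\,s$\\
\hline
\end{tabular}
\caption{Upper bounds on $|C_V^{LR}|$ for $\Lambda=5$ TeV, $v=246$ GeV and
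$g=y=1$. The second column assumes no new fermions. The third is
Eq.~(\ref{total}) with $\cos\theta\simeq1$. In each entry the first term
scales as $y^2g^2$ and the second as $y^2g$.}
\label{limits}
\end{table}

Recent fits use the coefficient $g_R=-\C/(2\sqrt2G_FV_{cb})$, for which
$|C_V^{LR}|\simeq34\,|g_R|$. The $\bctaunu$ anomalies can be fitted by
$g_R\simeq0.02\pm0.39\,i$ \cite{KCD}, and LHC mono-$\tau$ data give
$|g_R|<0.33$ in the contact limit \cite{IKW}. For scalar leptoquarks with
$M\ge1.5$ TeV, $g,y\le1$ and $s\le0.3$, we find $|g_R|<0.02$. With $s=0$,
reaching the fitted value at $M\ge1.5$ TeV would need $gy\gtrsim6.6$. Allowing
a nonlinear realization does not rescue this solution in weakly-coupled
scalar-leptoquark models. The bound that includes all channels and fermion
mixing is weaker, and at 1.5 TeV it does not improve on the data.

The Yukawa couplings can be traded for measurable quantities. Suppose the only
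new fields are scalars and $\nu=\nu_\tau$. Let $L_{\tau q}$ be the new-physics
coefficient of $(\bar\tau_L\gamma^\mu\tau_L)(\bar q_R\gamma_\mu q_R)$. Then
$D'_S=|L_{\tau c}|$. The function
$d(\alpha)=\frac12\langle U^{-1}j,P_0^{-1}U^{-1}j\rangle$ runs from
$|L_{\tau b}|$ at $\alpha=0$ to $D_S$ at $\alpha=\pi$. Covariance of $P$ and
$\|N_\xi\|\le\eps$ give $|d'(\alpha)|\le\eps\,d(\alpha)$, so
$D_S\le e^{\pi\eps}|L_{\tau b}|$ and
\beq
|\C|\le e^{\pi\eps/2}\,(s\eps+2\eps^2)\sqrt{|L_{\tau b}L_{\tau c}|}\,.
\label{ditau}
\eeq
Both coefficients on the right are probed by $pp\to\tau^+\tau^-$.

Note also that $C_V^{LR}=O(1)$ at $\Lambda=5$ TeV would not by itself
establish physics beyond SMEFT. For $M=1.5$ TeV and $g=y=1.5$,
Eq.~(\ref{modelA}) gives $|C_V^{LR}|\simeq0.65$, close to the central value of
Ref.~\cite{BHKL}, in a model whose SMEFT expansion converges. (We have not
confronted this point with collider or precision data.) The meaningful
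comparison is between $r_X$ and $2\eps^2$.

{\bf Future prospects ---} Angular analyses of semitauonic decays
\cite{BDKL,BHKL,KCD} can measure $\C$. Combined with limits on $s$, $M$ and
the di-tau coefficients, such a measurement would set a minimum strength for
the couplings of the mediator. The derivation does not depend on flavour, so
the same bounds hold for the corresponding operator in $b\to u\tau\bar\nu$,
$b\to c\mu\bar\nu$ and charm or kaon decays.

The result has limits. We have bounded tree-level exchange in renormalizable
theories, and have not treated loop-induced contributions, metastable vacua or
strong dynamics. There is no conflict with the strongly-coupled construction
of Ref.~\cite{Cata}, since Eq.~(\ref{main}) implies no suppression once
$gv\sim M$. We have shown the constants to be optimal for scalar mediators,
and make no such claim for vectors or for the fermion-mixing terms. We have
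not performed a new fit.

In summary, gauge invariance relates the non-SMEFT coefficient in $\bctaunu$
to the emission of two units of electric charge, and vacuum stability bounds
that amplitude in terms of dimensionless couplings. At weak coupling, a
nonlinear realization of the electroweak symmetry does not lift the $v^2/M^2$
suppression. Lifting it requires a doubly-charged boson, and even then the
coefficient remains suppressed by one power of $v$ over a heavy mass.

\end{document}
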